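\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{conv}{Renormalization Convergence}
\newtheorem*{model}{One-dimensional Model}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\be}{{\bar\epsilon}}
\newcommand{\bb}{\mathbf b}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Rod}{\mathcal R_{\operatorname{1D}}}
\newcommand{\Piod}{\Pi_{\operatorname{1D}}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}

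\title[A One-dimensional Model for H\'enon-like Renormalization]{A One-dimensional Model for Regular H\'enon-like Renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yang's convergence theorem for regular H\'enon-like renormalization of bounded type. We show that the return maps of a H\'enon-like map are shadowed, with super-exponentially small errors, by the return maps of a single smooth unimodal map, given by an explicit series. \emph{A priori} bounds and convergence then follow from the classical theory of that one map. No two-dimensional \emph{a priori} bounds, Pesin charts or invariant manifolds are used. Like the original proof, ours needs the fold of the return maps to be uniformly quadratic, a condition that is also necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two smooth, infinitely renormalizable unimodal maps with the same bounded combinatorics look alike at small scales: their renormalizations approach each other exponentially fast. For analytic maps this is due to Sullivan \cite{Su}, McMullen \cite{Mc} and Lyubich \cite{L}. It was extended to finite smoothness by de Melo--Pinto \cite{dMP} and de Faria--de Melo--Pinto \cite{dFdMP}.

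The same universality is expected for dissipative H\'enon maps $(x,y)\mapsto(x^2+a-by,x)$. For small Jacobian it can be obtained by perturbing the one-dimensional picture, as in de Carvalho--Lyubich--Martens \cite{dCLM} and Hazard \cite{Ha}. Yang \cite{Y} replaced smallness of the Jacobian by a Pesin-type condition on the return maps, called \emph{regularity}. The first main result of his paper, and the subject of this one, is the following.

\begin{conv}
For an infinitely regularly renormalizable H\'enon-like map of bounded type, the straightening charts converge super-exponentially fast, the renormalizations become one-dimensional super-exponentially fast, and their profiles approach the unimodal renormalization attractor exponentially fast.
\end{conv}

The proof in \cite{Y} rests on two papers of Crovisier--Lyubich--Pujals--Yang: a quantitative theory of Pesin charts \cite{CLPY2}, and \emph{a priori} bounds \cite{CLPY3}, obtained by inserting projections at all scales into a two-dimensional orbit. The combinatorics is analyzed through periodic saddles and their stable manifolds. After that, the $C^1$-bounds, the $C^r$-bounds and the convergence are each carried over to dimension two. We replace this chain by one statement.

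\begin{model}
There is a single smooth unimodal map whose $n$th return map is super-exponentially close to the profile of the $n$th H\'enon-like return, for all large $n$.
\end{model}

Let $R_n$ be the return times, and let $\lambda$ and $\epsilon$ be the contraction base and the marginal exponent of regularity. The point is that crude estimates, which lose a factor $\lambda^{-O(\epsilon)R_n}$, are enough to build the model. There are three steps.
\begin{enumerate}[1)]
\item One Jacobian identity shows that the profiles form a pseudo-orbit of unimodal renormalization, with errors about $\lambda^{R_n}$ (Section~\ref{sec.chart}).
\item Regularity keeps the cycle of a periodic interval away from the critical point until its last step. This alone produces gaps between the intervals of the cycle (Section~\ref{sec.comb}).
\item The gaps leave room to cancel each error by a perturbation supported on the central interval. The perturbation depends linearly on the error, and the corrections form a convergent series (Section~\ref{sec.model}).
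\end{enumerate}

We quote two classical theorems on unimodal maps (Theorem~\ref{1d}). We also retain the non-degeneracy of the fold, which \cite{Y} quotes from \cite{CLPY3}. We do not prove it, and we display it as condition (Q); see Remark~\ref{rem.Q}. Everything else is proved here. The results of \cite{Y} on finite-time checkability and unicriticality are not discussed.

Several ideas are borrowed. The setting, and the projection along vertical leaves, come from \cite{CLPY3,Y}. That the Jacobian controls the dependence on the second variable is basic to \cite{dCLM}. Appendix~\ref{app} contains an elementary form of the finite-time Pesin estimates of \cite{CP,CLPY2}. Perturbations in small intervals were used to control renormalizations in \cite{AMdM,CMdMT}. Lemma~\ref{1dCk} follows the decomposition method of \cite{Su,Ma,AMdM}.

\subsection{Notations and conventions}

The smoothness parameter $r\ge2$ is fixed, and $\bb\geq 2$ bounds the ratios $r_n:=R_{n+1}/R_n\geq 2$. The symbol $\be$ denotes a number $C\bb^C\epsilon$ with $C=C(r)$, which may increase from line to line. Only finitely many such numbers occur. Hence, if $\bb\epsilon^d<1$ with $d=d(r)$ small, all of them are below $\sqrt\epsilon$ and as small as we need. Put
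$$
\eta_n:=\lambda^{R_n},\qquad M_n:=\eta_n^{-\be}.
$$
Statements about depth $n$ are made for large $n$, so that $M_n$ absorbs powers of $R_n$ and constants depending on $F$.
\begin{itemize}
\item A quantity is \emph{tame} if it is bounded by $M_n$.
\item $O_n$ denotes a quantity bounded by $\eta_n^{1-\be}$.
\item Two sets are \emph{near} if their distance is $O_n$, and \emph{far} if it is at least $1/M_n$. A set is \emph{nearly contained} in another if it lies in an $O_n$-neighborhood of it.
\end{itemize}
Products of polynomially many (in $\bb$) tame quantities are tame. Also $M_nO_n=O_n$ and $\sum_{m\ge n}O_m=O_n$, and tameness at depth $n+2$ implies tameness at depth $n$. We write $p_m=F^m(p)$, and $\pi_h,\pi_v$ for the coordinate projections.

\section{Preliminaries}

\subsection{Unimodal maps}

A $C^2$ self-map $g$ of a compact interval is \emph{unimodal} if it has exactly one critical point $c$, and $g''(c)\ne0$. It is \emph{normalized} if $c=0$ and $g''(0)=2$. Let $v=g(c)$. Suppose that an interval containing $v$ has $P\geq2$ disjoint iterates, and that $g^P$ is a unimodal map of this interval. Then the \emph{renormalization} $\Rod(g)$ is the restriction of $g^P$ to the interval with endpoints $v$ and $g^P(v)$, normalized by an affine conjugacy. Its \emph{type} is the order of $v,\dots,g^{P-1}(v)$, in the orientation for which $v$ is a minimum. Periods need not be minimal.

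\subsection{H\'enon-like returns}

A \emph{H\'enon-like map} is an orientation-preserving diffeomorphism $F:D\to F(D)\Subset D$ of a compact rectangle of the form $F(x,y)=(f(x,y),x)$, with every $f(\cdot,y)$ unimodal. Its \emph{profile} is $\Piod(F):=f(\cdot,0)$. It is \emph{$\beta$-thin in $C^k$} if $\|\partial_yf\|_{C^{k-1}}<\beta$.

Let $\cB\Subset D$ be a compact quadrilateral that is \emph{$R$-periodic}: $F^R(\cB)\Subset\cB$, and $F^i(\cB)\cap\cB=\varnothing$ for $0<i<R$. It carries a \emph{H\'enon-like return} if $F^R|_{\cB}$ is conjugate to a H\'enon-like map by a chart whose horizontal leaves are horizontal segments. A H\'enon-like map sends vertical lines to horizontal ones. So the vertical leaves of the chart are level curves of
$$
y_R:=\pi_v\circ F^R .
$$

We consider returns on domains $\cB^1\Supset\cB^2\Supset\cdots$ with periods $R_n$. Put $X_n:=F^{R_n}(\cB^n)$, choose $v_0\in\bigcap X_n$, and define the \emph{limit set}
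$$
\Lambda_F:=\bigcap_n\bigcup_{i<R_n}F^i(X_n).
$$
The \emph{centered straightening chart} $\Psi^n=(\psi_n,\tau_n\circ\pi_v)$ has the same leaves as the chart of the return. It sends $v_0$ to $0$ and preserves arclength on the two leaves through $v_0$.

There is one chart with first coordinate $\psi_n$ in which $F^{R_n}$ has H\'enon-like form. An affine rescaling of both coordinates, which normalizes the profile, then gives the \emph{renormalization} $\cR^n(F)$. Its \emph{type} is the order of the points $\psi_n(v_{jR_n})$, $0\le j<r_n$, in the normalized orientation.

A return does not determine its domain. As in \cite[Section 6]{Y}, renormalizations are taken on the vertical strip between $v_0$ and $v_{R_n}$, widened by margins of size $\lambda^{\be R_n}$. We call this strip $\cB^n_*$ and construct it in Section~\ref{sec.conv}.

\subsection{Regularity}

We say that $p$ is \emph{$(R,L)$-regular} if, for $E=\ker d_py_R$,
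\begin{equation}\label{eq.reg}
L^{-1}\lambda^{(1+\epsilon)m}\le\frac{\|DF^m|_E\|^{s+1}}{(\Jac_pF^m)^s}\le L\lambda^{(1-\epsilon)m}
\quad\text{for } s\in\{0,1\},\ 1\le m\le R.
\end{equation}
If the $n$th return is \emph{$(L,\epsilon,\lambda)$-regular} in the sense of \cite{Y}, then every $p\in\cB^n$ is $(R_n,L)$-regular, and $\ker d_py_{R_n}$ makes an angle greater than $1/L$ with the horizontal. The definition in \cite{Y} also contains a backward condition, which we will not need.

Suppose that $\Lambda_F$ carries a unique invariant probability measure $\mu$, with Lyapunov exponents $0$ and $\log\lambda_\mu<0$. The orbit of $v_0$ is a \emph{regular critical orbit} if some direction $E^*$ at $v_0$ satisfies
\begin{equation}\label{eq.crit}
\lim_{m\to\infty}\tfrac1m\log\|DF^m|_{E^*}\|=\log\lambda_\mu,\qquad
\lim_{m\to\infty}\tfrac1m\log\|DF^{-m}|_{E^*}\|=0 .
\end{equation}

\subsection{The fold}

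In the chart $\Psi^n$, the map $F^{R_n}$ sends the horizontal leaf through $v_0$ to a graph $x=Q_n(y)$. The fold is \emph{uniformly quadratic} if
\begin{equation}\tag{Q}
\text{there is $\kappa>0$ such that $|Q_n''|\ge\kappa$ for all large $n$.}
\end{equation}

\section{Statements of the Main Theorems}

\begin{thma}
Let $r\geq2$, and let $F$ be a $C^{r+4}$ H\'enon-like map with infinitely many nested $(L,\epsilon,\lambda)$-regular H\'enon-like returns satisfying \emph{(Q)}. Assume that $r_n\le\bb$ and $\bb\epsilon^d<1$, where $d=d(r)>0$ is a small constant. Then
\begin{equation}\label{eq.tip}
\bigcap_nF^{R_n}(\cB^n)=\{v_0\},
\end{equation}
and the orbit of $v_0$ is a regular critical orbit. There is a $C^{r+3}$-chart $\Phi:\cU\to U$ centered at $v_0$ such that the following hold for all large $n$.
\begin{enumerate}[i)]
\item $\cB^n\Subset\cU$, and $\|\Phi\circ(\Psi^n)^{-1}-\Id\|_{C^{r+3}}<\lambda^{(1-\be)R_n}$.
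\item The chart $\Psi^n$ extends to a vertical strip of height independent of $n$. The substrip $\cB^n_*$ has the same height and is $R_n$-periodic. For constants $0<\sigma_1<\sigma_2<1$ depending only on $\bb$,
$$
\sigma_1^n<|\pi_h\Phi(\cB^n_*)|<\sigma_2^n,\qquad
|\pi_v\Phi(F^{R_n}(\cB^n_*))|^2\asymp|\pi_h\Phi(\cB^n_*)| .
$$
\item $\cR^n(F)$ is $\lambda^{(1-\be)R_n}$-thin in $C^{r+3}$.
\item $\|\cR^n(F)\|_{C^r}=O(1)$.
\item If $r\ge4$, and $f_*$ is a $C^r$ unimodal map with the same asymptotic combinatorial type as $F$, then on the common domain
$$
\|\Piod\circ\cR^n(F)-\Rod^n(f_*)\|_{C^{r-1}}<\rho^n ,
$$
where $\rho\in(0,1)$ depends only on $\bb$.
\end{enumerate}
\end{thma}

\begin{rem}\label{rem.Q}
In \cite{Y}, condition (Q) is not listed as a hypothesis. It enters as the inequality $\kappa_F>0$, quoted from \cite[Theorem 3.5]{CLPY3}. With that citation, the statement above is Theorem A of \cite{Y}. We display (Q) because we have not been able to derive it from the definitions. Each $Q_n$ has non-zero second derivative at its critical point, but we do not see what prevents these numbers from tending to zero.

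No case of the theorem is lost, since the conclusion implies (Q). Indeed, the folds are bounded in $C^3$ whether or not (Q) holds (Lemma~\ref{pseudo}), and by \eqref{eq.tip} their domains shrink to a point. If (Q) failed, their second derivatives would tend to zero uniformly along a subsequence. The set $F^{R_n}(\cB^n_*)$ contains $v_0$ and $v_{R_n}$, and follows the fold up to $O_n$. So the width of $\cB^n_*$ would be negligible compared with the squared height of this set, contrary to ii).
\end{rem}

The main step is the following theorem. Here $\ell$ is the horizontal line through $v_0$, identified with $\mathbb R$ by arclength.

\begin{thmb}
Under the hypotheses of Theorem A, there are $n_0$ and a $C^{r+2}$ unimodal map $g$, infinitely renormalizable with periods $R_n/R_{n_0}$ and periodic intervals $U_n$, such that
$$
\|\psi_n\circ F^{R_n}|_\ell-g^{R_n/R_{n_0}}\|_{C^{r+2}(U_n)}<\lambda^{(1-\be)R_n}\quad\text{for } n\ge n_0 .
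$$
\end{thmb}

\section{Convergence of the Straightening Charts}\label{sec.chart}

Translate the coordinates so that $v_0=(0,0)$; the special form of $F$ itself plays no further role. Write $\cB^n\cap\ell=T_n\times\{0\}$. Let $w_n:=\eta_n^{A\epsilon}$, where $A=A(r)$ is large compared with the exponents provided by Lemma~\ref{tame}. Let $T_n^{(i)}$ be the closed $iw_n$-neighborhood of $T_n$.

\begin{prop}\label{strip}
There is an interval $J$ such that the following holds for large $n$. We have $\pi_v(\cB^n)\Subset J$. For $t\in T^{(3)}_n$, the level curve of $y_{R_n}$ through $(t,0)$ contains a graph $x=\Gamma_n(t,y)$ over $J$. This graph has slope at most $2L$ and consists of $(R_n,2L)$-regular points.
\end{prop}

\begin{proof}
Start at $p\in\cB^n$. Move horizontally by at most $\sqrt{w_n}$, and then along a level curve by a length at most $\delta$. Let $p'$ be the moving point, and let $\Delta$ and $\delta_0$ be as in Lemma~\ref{persist}. While $\Delta\le\delta_0$, the path consists of $(R_n,2L)$-regular points. Lemma~\ref{tame} and \eqref{eq.reg} then give
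$$
|p'_m-p_m|\le M_n\sqrt{w_n}+2L\lambda^{(1-\epsilon)m}\delta\qquad(0\le m\le R_n).
$$
For small $\delta$, independent of $n$, this implies $\Delta\le\delta_0/2$. By continuity, $\Delta\le\delta_0$ on the whole path. So the level curves there make an angle greater than $1/2L$ with the horizontal, and $|\partial_xy_{R_n}|\ge1/M_n$.

The function $y_{R_n}$ has the same range on all horizontal leaves of $\cB^n$. On a leaf prolonged by $\sqrt{w_n}$, it therefore takes each value of $y_{R_n}(T_n^{(3)}\times\{0\})$ exactly once. This gives the graphs over $\pi_v(\cB^n)$, and they continue for a length $\delta$ at both ends. Take $J$ to be the closed $\delta/4L$-neighborhood of $\bigcap_n\pi_v(\cB^n)$.
\end{proof}

Let $\cS_n^{(i)}$ be the strip filled by the graphs with $t\in T_n^{(i)}$. The chart $\Psi^n$ extends to $\cS_n^{(3)}$ by
$$
\psi_n(\Gamma_n(t,y),y)=t,\qquad \tau_n(y)=\int_0^y\sqrt{1+\partial_y\Gamma_n(0,s)^2}\,ds .
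$$
Since $y_{R_n}=y_{R_n}(\psi_n,0)$, Lemma~\ref{tame} shows that $(\Psi^n)^{\pm1}$ are tame in $C^{r+4}$ and that $\partial_x\psi_n\ge1/M_n$.

The vertical leaves are tangent to $\xi_n=(\nu_n,1)$, where $\nu_n=-\partial_yy_{R_n}/\partial_xy_{R_n}$. Expanding the Jacobian gives the basic identity
\begin{equation}\label{eq.basic}
DF^{R_n}(\xi_n)=\Big(-\frac{\Jac F^{R_n}}{\partial_xy_{R_n}},\,0\Big)=O_n\quad\text{in }C^{r+3},
\end{equation}
where the estimate comes from Lemma~\ref{tame}. Integrating along the leaves, we get
\begin{equation}\label{eq.flat}
F^{R_n}=F^{R_n}(\psi_n,0)+O_n\quad\text{in }C^{r+3}(\cS_n^{(3)}).
\end{equation}

\begin{prop}\label{chart}
We have $\cS^{(3)}_{n+1}\subset\cS_n^{(1)}$. There is a $C^{r+3}$-chart $\Phi=(\psi,\tau\circ\pi_v)$ centered at $v_0$ such that $\Phi=\Psi^n+O_n$ in $C^{r+3}(\cS_n^{(2)})$.
\end{prop}

\begin{proof}
On $\cS_n^{(3)}\cap\cS_{n+1}^{(3)}$, differentiate $y_{R_{n+1}}=y_{R_{n+1}-R_n}\circ F^{R_n}$ along $\xi_n$. By \eqref{eq.basic} and Lemma~\ref{tame} at depth $n+1$,
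$$
(\nu_n-\nu_{n+1})\,\partial_xy_{R_{n+1}}=O_n\quad\text{in }C^{r+3}.
$$
Hence the derivative of $\psi_n$ along $\xi_{n+1}$, which equals $(\nu_{n+1}-\nu_n)\partial_x\psi_n$, is $O_n$ in $C^{r+3}$. So $\psi_n(\Gamma_{n+1}(t,y),y)=t+O_n$ for as long as the leaf stays in $\cS_n^{(3)}$. Since $w_{n+1}\le w_n^2$, the leaf never leaves $\cS_n^{(1)}$. Thus
$$
\psi_{n+1}-\psi_n,\qquad \Gamma_{n+1}(0,\cdot)-\Gamma_n(0,\cdot),\qquad \tau_{n+1}-\tau_n
$$
are all $O_n$ in $C^{r+3}$.

Take cut-off functions $\chi_n$, tame in $C^{r+3}$, equal to $1$ on $T_n^{(2)}$ and supported inside $T_n^{(3)}$. Fix a large $n_1$, put $\cU:=\cS_{n_1}^{(3)}$, and define
$$
\psi:=\psi_{n_1}+\sum_{n\ge n_1}\chi_{n+1}(\psi_{n+1})\,(\psi_{n+1}-\psi_n),\qquad\tau:=\lim\tau_n .
$$
The $n$th term of the series is $O_n$ in $C^{r+3}$. So $\partial_x\psi>0$, and $\Phi$ is a chart. On $\cS_n^{(2)}$ the terms of index less than $n$ telescope, which gives the estimate. Finally, $\psi(t,0)=t$, and $\psi$ vanishes on the graph of $\lim\Gamma_n(0,\cdot)$, whose arclength is $\tau$. So $\Phi$ is centered.
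\end{proof}

Since $(\Psi^n)^{-1}$ is tame, this proves part i) of Theorem A.

Define maps $f_n,h_n$ on $T_n^{(2)}$ and a map $q_n$ on $h_n(T_n^{(2)})$ by
$$
(f_n(t),h_n(t)):=\Phi\circ F^{R_n}(t,0),\qquad q_n:=f_n\circ h_n^{-1}.
$$
They are tame in $C^{r+3}$, and $|h_n'|\ge1/M_n$. As $F^{R_n}(\cB^n)\subset\cB^n$, the interval $f_n(T_n)$ is nearly contained in $T_n$. By \eqref{eq.flat} and Proposition~\ref{chart},
\begin{equation}\label{eq.semi}
\Phi\circ F^{R_n}=(f_n,h_n)\circ\psi+O_n\quad\text{in }C^{r+2}(\cS_n^{(1)}).
\end{equation}

\begin{lem}\label{pseudo}
Let $s\in\{1,2\}$ and $P=R_{n+s}/R_n$. On $T_{n+s}^{(2)}$, the iterates $f_n^j$, $j\le P$, are defined and tame in $C^{r+2}$, and
\begin{equation}\label{eq.pseudo}
(f_{n+s},h_{n+s})=(f_n,h_n)\circ f_n^{P-1}+O_n\ \text{ in }C^{r+2},\qquad |(f_n^{P-1})'|\ge1/M_n .
\end{equation}
Moreover, $q_{n+1}=q_n+O_n$ in $C^{r+2}$, and so $\|q_n\|_{C^3}=O(1)$.
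\end{lem}

\begin{proof}
For $t\in T^{(2)}_{n+s}$ and $j\le P$, the point $F^{jR_n}(t,0)$ is within $M_{n+s}w_{n+s}$ of $\cB^n$. As $A$ is large and $R_{n+s}\geq 2R_n$, it lies in $\cS_n^{(1)}$. By \eqref{eq.semi} and induction on $j$, we get $\psi\circ F^{jR_n}(\cdot,0)=f_n^j+O_n$ in $C^{r+2}$; each step multiplies the error by a tame factor. Applying \eqref{eq.semi} once more at $j=P-1$ gives the first formula. The derivative bound follows from its second component and $|h_{n+s}'|\ge1/M_n$. For $s=1$, the formula also gives $q_{n+1}\circ h_{n+1}=q_n\circ h_{n+1}+O_n$.
\end{proof}

We now use (Q). Since $\Phi=\Psi^n+O_n$, we have $|q_n''|\ge\kappa-O_n$ on $h_n(T_n)$. By the $C^3$-bound, $|q_n''|\geq\kappa/2$ on all of $h_n(T_n^{(2)})$, and the sign does not depend on $n$. Reflecting the $x$-axis if necessary, we may assume that
\begin{equation}\label{eq.convex}
\kappa/2\le q_n''\le C .
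\end{equation}
The return is H\'enon-like, so $\psi_n\circ F^{R_n}(\cdot,0)$ has a critical point in $T_n$. Hence $f_n$ has a unique critical point $c_n$, which is near $T_n$, and
\begin{equation}\label{eq.nondeg}
|t-c_n|/M_n\le|f_n'(t)|\le M_n|t-c_n| .
\end{equation}
Put $a_n:=f_n(c_n)=\min f_n$. Differentiating \eqref{eq.pseudo} at $c_{n+s}$ and using \eqref{eq.nondeg}, we obtain
\begin{equation}\label{eq.critpts}
f_n^{P-1}(c_{n+s})=c_n+O_n,\qquad (a_{n+s},h_{n+s}(c_{n+s}))=(a_n,h_n(c_n))+O_n .
\end{equation}

\section{Combinatorial Structure of Renormalization}\label{sec.comb}

Let $K_n:=[a_n,f_n(a_n)]$.

\begin{prop}\label{gaps}
We have $a_n<c_n<f_n(a_n)$ and $f_n^2(a_n)<f_n(a_n)$, and in each inequality the two sides are far apart. The intervals $f_n^j(K_{n+1})$, $0\le j<r_n$, are pairwise far.
\end{prop}

\begin{proof}
Write $f=f_n$, $c=c_n$ and $x_j=f^j(a_n)$. For $s\in\{1,2\}$, put $P_s=R_{n+s}/R_n$ and $Z^s_j=f^j(T_{n+s})$ for $0\le j<P_s$. By \eqref{eq.pseudo}, \eqref{eq.nondeg} and \eqref{eq.critpts}, we have:
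\begin{enumerate}[(a)]
\item $Z_j^s$ is far from $c$ for $j\le P_s-2$, while $Z^s_{P_s-1}$ is near $c$;
\item for $i\le2\bb^2$, the set $f^i(Z^s_j)$ is nearly contained in $Z^s_{i+j}$, and $x_i$ is near $Z_i^s$ (indices are taken mod $P_s$).
\end{enumerate}
Let $P=P_2\ge4$.

\emph{Step 1: $x_0<c<x_1$.} Both $x_0$ and $x_1$ are far from $c$, by (a) and (b). If $x_0>c$, then $Z^2_{P-1}\subset[x_0,\infty)$ is far from $c$, contradicting (a). Suppose that $x_0<c$ and $x_1<c$. The interval $Z^2_1$ is near $x_1$ and far from $c$, so it lies in $[x_0,c]$. But $f([x_0,c])=[x_0,x_1]\subset[x_0,c]$. So $Z^2_{P-1}\subset[x_0,x_1]$, which again contradicts (a).

\emph{Step 2: $x_{P-1}$ and $x_{2P-1}$ are on opposite sides of $c$.} By Step 1 at depth $n+2$, the points $a_{n+2}<c_{n+2}<f_{n+2}(a_{n+2})$ are pairwise far. By \eqref{eq.pseudo}, the map $f^{P-1}$ preserves or reverses their order and keeps them far apart. It sends them near $x_{P-1}$, $c$ and $x_{2P-1}$, respectively.

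\emph{Step 3: if $0\le i<P$ and $i\not\equiv j\pmod{r_n}$, then $x_i$ is far from $Z^1_j$.} Let $\delta$ be the distance between them. Apply $f^{P-1-i}$ and $f^{2P-1-i}$. By (b), both $x_{P-1}$ and $x_{2P-1}$ are within $M_n\delta+O_n$ of $Z^1_{j-i-1}$. This interval is far from $c$, since $j-i-1\not\equiv-1\pmod{r_n}$. By Step 2, one of the two points is on the other side of $c$. So $M_n\delta+O_n\ge1/M_n$, as required.

\emph{Step 4: conclusion.} By Step 3, $x_2$ is far from $Z^1_1$, and hence from $x_1$. If $x_2>x_1$, then the sequence $x_1,x_2,\dots,x_{2P-1}$ increases and stays to the right of $c$, contradicting Step 2. So $x_2<x_1$.

Finally, $f^j(K_{n+1})$ is nearly contained in $Z^1_j$, and its endpoints are near $x_j$ and $x_{j+r_n}$. By Step 3, for any two of these intervals, the endpoints of each are far from the other interval. So the two intervals are far.
\end{proof}

Let $\omega_n:=\eta_n^{B\epsilon}$, where $B$ is of the form $C\bb^C$ and large compared with all the exponents met so far. Define
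$$
U_n:=[a_n-\omega_n^2,\ f_n(a_n)+\omega_n],\qquad V_n:=[a_n-2\omega_n,\ f_n(a_n)+2\omega_n]\subset T_n^{(1)} .
$$
Proposition~\ref{gaps}, the bound $|f_n'|\le M_n$ and the inequality $\omega_{n+1}\le\omega_n^2$ give the following.
\begin{enumerate}[(P1)]
\item $f_n(U_n)$ and $U_{n+1}$ lie in $U_n$, at distance at least $\omega_n^2/2$ from its endpoints. The interval $U_{n+1}$ is to the left of $c_n$ and far from it.
\item The intervals $f_n^j(V_{n+1})$, $0\le j<r_n$, are pairwise far.
\end{enumerate}

\section{The One-dimensional Model}\label{sec.model}

\begin{proof}[Proof of Theorem B]
Choose a cut-off function $\tilde\chi_{n+1}$, tame in $C^{r+2}$, equal to $1$ on $U_{n+1}$ and supported inside $V_{n+1}$. Define a linear operator $\cL_n:C^{r+2}(T_{n+1}^{(2)})\to C^{r+2}(T_n^{(2)})$ by
$$
\cL_nu:=(\tilde\chi_{n+1}u)\circ\big(f_n^{r_n-1}|_{V_{n+1}}\big)^{-1}\quad\text{on }f_n^{r_n-1}(V_{n+1}),
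$$
and $\cL_nu:=0$ elsewhere. By Lemma~\ref{pseudo}, $\|\cL_n\|\le M_n$, and the error $e_n:=f_{n+1}-f_n^{r_n}$ is $O_n$ in $C^{r+2}$. Put
\begin{equation}\label{eq.series}
u_n:=\sum_{m\ge n}\cL_n\cL_{n+1}\cdots\cL_m\,e_m,\qquad g_n:=f_n+u_n .
\end{equation}
Since $R_n+\dots+R_m\le2R_m$, the $m$th term is $O_m$. So the series converges in $C^{r+2}$, we have $u_n=O_n$, and
$$
u_n=\cL_n(e_n+u_{n+1}).
$$
By (P2), $u_n$ vanishes on $f_n^j(U_{n+1})$ for $j\le r_n-2$. On $U_{n+1}$ we therefore have $g_n^j=f_n^j$ for $j<r_n$, and
\begin{equation}\label{eq.exact}
g_n^{r_n}=f_n^{r_n}+e_n+u_{n+1}=g_{n+1}.
\end{equation}

By \eqref{eq.nondeg} and the tameness of $f_n'''$, we have $f_n''\ge1/M_n$ on a $1/M_n$-neighborhood of $c_n$, and $|f_n'|\ge1/M_n$ outside it. So $g_n$ has a single critical point, which is non-degenerate and near $c_n$. By (P1), $g_n$ is a unimodal map of $U_n$. By (P2) and \eqref{eq.exact}, it is renormalizable with periodic interval $U_{n+1}$ and return map $g_{n+1}$. This interval contains the critical value of $g_n$, because $g_{n+1}$ has a critical point in it and $g_n^{r_n-1}$ does not.

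Take $g:=g_{n_0}|_{U_{n_0}}$ with $n_0$ large. Then $g^{R_n/R_{n_0}}=g_n=f_n+O_n$ on $U_n$. Since $\psi=\psi_n+O_n$, the theorem follows.
\end{proof}

\section{Renormalization Convergence}\label{sec.conv}

\subsection{For unimodal maps}

In this subsection $g$ is any $C^k$ unimodal map, $k\ge4$, with critical point $c$ and minimum $v=g(c)$. We assume that it is infinitely renormalizable with periods $P_n$, where $P_{n+1}/P_n\le\bb$. Put $\Delta^n_j:=g^j([v,g^{P_n}(v)])$ for $0\le j<P_n$. Let $G_n$ be the map $g^{P_n}|_{\Delta_0^n}$, rescaled to $[0,1]$ by an increasing affine map.

\begin{thm}\label{1d}
There are $\theta,\rho_0\in(0,1)$, depending only on $\bb$, such that the following hold.
\begin{enumerate}[i)]
\item \emph{(Real bounds; \cite{Su}, \cite[Section VI.2]{dMvS}.)} For large $n$, each interval $\Delta^{n+1}_i\subset\Delta^n_j$, and each gap between these intervals in $\Delta^n_j$, has length at least $\theta|\Delta_j^n|$.
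\item \emph{(Convergence; \cite[proof of Theorem 1]{dMP}.)} If $\tilde g$ is another such map with the same combinatorics, then $\|G_n-\tilde G_n\|_{C^0}=O(\rho_0^n)$.
\end{enumerate}
\end{thm}

The references treat even maps $\phi(x^2)$, with $\phi$ a $C^2$ diffeomorphism, renormalized at the critical point. To translate, write $g=v+\zeta^2$ with $\zeta$ a $C^2$ diffeomorphism. Then $\zeta\circ g\circ\zeta^{-1}(x)=\zeta(v+x^2)$ is such a map. Its renormalization $H_n$ of period $P_n$, normalized by $H_n(0)=1$, satisfies $H_n(x)^2=G_n(x^2)$ exactly.

\begin{lem}\label{1dCk}
We have $\|G_n\|_{C^k}=O(1)$ and $|G_n'(u)|\asymp|u-\hat c_n|$, where $\hat c_n$ is the critical point of $G_n$. In the situation of Theorem~\ref{1d} ii), $\|G_n-\tilde G_n\|_{C^{k-1}}=O(\rho_1^n)$ for some $\rho_1=\rho_1(\bb)<1$.
\end{lem}

\begin{proof}
Write $P=P_n$ and $\Delta_j=\Delta^n_j$. For $j\le P-2$, put $d_j:=|\Delta_j|/\dist(\Delta_j,c)$. Group the $\Delta_j$ by the last depth $m<n$ at which they lie in the central interval $\Delta^m_{P_m-1}$. By the real bounds, the $m$th group contributes $O((1-\theta)^{n-m})$ to $\sum d_j$. Hence
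$$
\sum d_j=O(1),\qquad\sum|\Delta_j|=O((1-\theta)^n).
$$

Write $G_n=\varphi_{P-1}\circ\dots\circ\varphi_0$, where $\varphi_j$ is $g|_{\Delta_j}$ with domain and range rescaled to $[0,1]$. Let $\varphi_j^0$ be the same rescaling of $(x-c)^2|_{\Delta_j}$. Denote $N\varphi:=\varphi''/\varphi'$. For $l\le k-2$, the $l$th derivative of $Ng$ is $O(|x-c|^{-l-1})$. Moreover, $Ng-1/(x-c)$ is of class $C^{k-3}$. So for $j\le P-2$ and every fixed $l$,
$$
\|N\varphi_j\|_{C^{k-2}}=O(d_j),\quad\|N\varphi^0_j\|_{C^l}=O(d_j),\quad\|\varphi_j-\varphi_j^0\|_{C^{k-1}}=O(|\Delta_j|).
$$
By Taylor's formula, the last estimate also holds for $j=P-1$. This last factor is bounded in $C^k$, and its derivative is comparable to the distance from its critical point.

The partial compositions $\phi_j=\varphi_{j-1}\circ\dots\circ\varphi_0$, $j\le P-1$, satisfy
$$
N\phi_j=\sum_{i<j}(N\varphi_i\circ\phi_i)\,\phi_i' .
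$$
Integrating this identity bounds their distortion. Differentiating it bounds them in $C^2,\dots,C^k$ successively. This proves the first assertion.

The same argument bounds in $C^k$ every composition of consecutive factors, with any of the $\varphi_j$ replaced by $\varphi_j^0$. It also bounds $G_n^0:=\varphi^0_{P-1}\circ\dots\circ\varphi_0^0$ in $C^{2k}$. Replacing one factor at a time gives
$$
\|G_n-G_n^0\|_{C^{k-1}}=O\Big(\sum|\Delta_j|\Big).
$$
So $\|G_n^0-\tilde G_n^0\|_{C^0}=O(\rho_1^{2n})$, where $\rho_1^2=\max(\rho_0,1-\theta)$. Interpolation between $C^0$ and $C^{2k}$ gives $\|G_n^0-\tilde G_n^0\|_{C^k}=O(\rho_1^n)$, and the lemma follows.
\end{proof}

The map $\Rod^n(g)$ is conjugate to $G_n$ by $u\mapsto\frac12G_n''(\hat c_n)(u-\hat c_n)$. By the lemma, these affine maps and their inverses are bounded, and those for $g$ and $\tilde g$ differ by $O(\rho_1^n)$. Hence, on the common domain,
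\begin{equation}\label{eq.1dconv}
\|\Rod^n(g)-\Rod^n(\tilde g)\|_{C^{k-1}}=O(\rho_1^n).
\end{equation}

\subsection{For H\'enon-like maps}

From now on $g$ is the map of Theorem B, and $\hat K_n\subset U_n$ is the interval between its critical value and the image of that value under $g_n$. The endpoints of $\hat K_n$ are near those of $K_n$. By the real bounds, $|K_n|$ lies between two decaying exponentials whose rates depend only on $\bb$.

Define $\cB^n_*:=\psi_n^{-1}(U_n)\subset\cS_n^{(1)}$. By (P1), \eqref{eq.semi} and Proposition~\ref{chart},
$$
F^{R_n}(\cB^n_*)\Subset\cB^n_*,\qquad\cB_*^{n+1}\subset\cB_*^n .
$$
The set $\psi(X_{n+1})$ is nearly contained in $f_{n+1}(T_{n+1})$, and hence in $[a_n,c_n]$. So $X_{n+1}\subset\cB^n_*$. Since $R_{n+2}-R_{n+1}\ge2R_n$, it follows that
\begin{equation}\label{eq.inside}
X_{n+2}\subset F^{2R_n}(\cB^n_*).
\end{equation}

\begin{prop}\label{shrink}
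We have $\sup_{i\ge2R_n}\diam F^i(\cB^n_*)\to0$ as $n\to\infty$. For large $n$, the strip $\cB^n_*$ is $R_n$-periodic.
\end{prop}

\begin{proof}
Fix $m\geq n_0$. Let $n>m$ and $p\in\cB^n_*$, and let $i'<3R_n$ be a multiple of $R_m$. Write $i'=\sum_{l=m}^nb_lR_l$ with $0\leq b_l\le\bb$. Apply the blocks $F^{R_l}$ to $p$, and the blocks $g_l$ to $\psi_n(p)$, in decreasing order of $l$. At depth $l$ the two orbits are in $\cB_*^l$ and in $U_l$, respectively. By \eqref{eq.semi}, each block multiplies their discrepancy by at most $M_l$ and adds $O_l$. Summing as in \eqref{eq.series}, we get
$$
\psi\circ F^{i'}(p)=g_m^{i'/R_m}(\psi_n(p))+O_m ,
$$
uniformly in $n$. By (P1), $g_n(U_n)\subset\hat K_{n-1}$. So if $i'\ge R_n$, then $g_m^{i'/R_m}(U_n)$ lies in an interval of the cycle of $\hat K_{n-1}$. These intervals have length $o(1)$ as $n\to\infty$.

By invariance, it suffices to treat $2R_n\le i<3R_n$. Write $i=j+R_m+i'$ with $0\le j<R_m$ and $i'\geq R_n$ as above. By \eqref{eq.flat} and Lemma~\ref{tame} at depth $m$,
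$$
\diam F^i(\cB^n_*)\le M_m\cdot o(1)+O_m .
$$
Let $n\to\infty$, and then $m\to\infty$. This proves the first claim.

Suppose that $p$ and $F^i(p)$ both lie in $\cB^n_*$. The set $F^{2R_n}(\cB^n_*)$ contains $v_0$, so for large $n$ it lies in $\cB^{n_0}$. Hence $R_{n_0}$ divides $i$. Suppose that $R_l$ divides $i$, where $n_0\le l<n$, and let $j$ be the residue of $i/R_l$ mod $r_l$. Then $\psi(F^i(p))$ is near both $f_l^j(U_{l+1})$ and $U_{l+1}$, at depth $l$. By (P2), $j=0$. By induction, $R_n$ divides $i$.
\end{proof}

\begin{proof}[Proof of \eqref{eq.tip} and of parts ii)--v) of Theorem A]
Formula \eqref{eq.tip} follows from \eqref{eq.inside} and Proposition~\ref{shrink}. The point $F^{R_n}(c_n,0)$ is near $X_n$, so it tends to $v_0$. By \eqref{eq.critpts},
\begin{equation}\label{eq.fold}
a_n=O_n,\qquad h_n(c_n)=O_n .
\end{equation}
Therefore $\psi_n(v_{jR_n})=f_n^j(a_n)+O_n$ for $j\le r_n$. In particular, $\cB_*^n$ is the strip between $v_0$ and $v_{R_n}$ with the stated margins. By (P2), $\cR^n(F)$ has the same type as $g_n$.

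\emph{Part ii).} The extension is given by Proposition~\ref{strip}, and the periodicity by Proposition~\ref{shrink}. The width of $\Phi(\cB^n_*)$ is $|U_n|+O_n\asymp|K_n|$. The height of $\Phi(F^{R_n}(\cB_*^n))$ is $|h_n(U_n)|$. Since $c_n\in U_n$, \eqref{eq.convex} gives $|h_n(U_n)|^2\asymp|f_n(U_n)|\asymp|K_n|$.

\emph{Parts iii) and iv).} Let $Y_n:=y_{R_n}(\cdot,0)$. In the chart $(\psi_n,Y_n^{-1}\circ\pi_v)$, the map $F^{R_n}$ becomes
$$
(x,y)\mapsto(\tilde f_n(x,y),x)\quad\text{on }U_n\times V_n .
$$
By \eqref{eq.basic} and \eqref{eq.semi}, both $\partial_y\tilde f_n$ and $\tilde f_n(x,y)-f_n(x)$ are $O_n$ in $C^{r+2}$.

We have $f_n=g_n+O_n$ in $C^{r+2}$. Across the margins $V_n\setminus\hat K_n$, the derivatives of $f_n$ of order at most $r+2$ vary by at most $M_n\omega_n$. Both errors are super-exponentially small in $n$, and remain so after rescaling by $1/|K_n|$. Hence the bounds of Lemma~\ref{1dCk}, with $k=r+2$, hold for the rescaled $f_n$ on $V_n$.

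The normalizing affine map is $x\mapsto\frac12\partial_x^2\tilde f_n(c,c)(x-c)$, where $c=c_n+O_n$ solves $\partial_x\tilde f_n(c,c)=0$. Its slope is comparable to $1/|K_n|$. Parts iii) and iv) follow.

\emph{Part v).} The same estimates show that $\Piod\circ\cR^n(F)$ is super-exponentially close in $C^{r}$ to the normalization of $g_n|_{\hat K_n}$, and that the margins contribute a super-exponentially small error. For a large fixed $m$, the maps $g_m$ and $\Rod^m(f_*)$ have the same combinatorics. Apply \eqref{eq.1dconv} to them with $k=r$, and take $\rho\in(\rho_1,1)$.
\end{proof}

We also obtain \emph{a priori} bounds. By Lemma~\ref{1dCk}, $|f_n'(t)|\asymp|t-c_n|/|K_n|$ on $U_n$. By \eqref{eq.convex},
$$
|q_n'(h_n(t))|\asymp(f_n(t)-a_n)^{1/2}\asymp|t-c_n|/|K_n|^{1/2}.
$$
Dividing, we get
\begin{equation}\label{eq.apriori}
|h_n'|\asymp|K_n|^{-1/2}\quad\text{on }U_n .
\end{equation}

\section{The Critical Orbit}

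\begin{proof}[End of the proof of Theorem A]
By \eqref{eq.inside} and Proposition~\ref{shrink}, the diameters of the pieces $F^i(X_n)$ tend to zero uniformly. So $F|_{\Lambda_F}$ is conjugate to an adding machine. It is therefore minimal and has a unique invariant probability measure $\mu$. Put $\log\lambda_\mu:=\int\log\Jac F\,d\mu$. By unique ergodicity, $\Jac F^m=\lambda_\mu^me^{o(m)}$ uniformly on $\Lambda_F$. By \eqref{eq.reg} at $v_0$, we have $\lambda^{1+3\epsilon}\le\lambda_\mu\le\lambda^{1-3\epsilon}$.

By part iv), $\|D\cR^n(F)\|\le C$, with $C$ independent of $n$. Hence $\|DF^m\|\le C_nC^{m/R_n}$ on the orbit of $v_0$, and so on its closure $\Lambda_F$. Since $n$ is arbitrary, we have uniformly on $\Lambda_F$
\begin{equation}\label{eq.sub}
\|DF^m\|\le e^{o(m)},\qquad\|DF^{-m}\|\le\lambda_\mu^{-m}e^{o(m)} .
\end{equation}
Here the second bound uses the identity $\|H^{-1}\|=\|H\|/|\det H|$ for $2\times2$ matrices.

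By \eqref{eq.apriori}, $\|DF^{R_n}(v_0)\|\ge\|d_{v_0}y_{R_n}\|\ge1$. Subadditivity and unique ergodicity give, for every $m$,
$$
0\le\limsup_{i\to\infty}\tfrac1i\log\|DF^i(v_0)\|\le\tfrac1m\int\log\|DF^m\|\,d\mu .
$$
Together with \eqref{eq.sub}, this shows that the exponents of $\mu$ are $0$ and $\log\lambda_\mu$.

Let $E^*$ be the vertical direction of $\Phi$ at $v_0$. The lower bounds in \eqref{eq.crit} follow from \eqref{eq.sub}. For the upper bounds, given a large $m$, choose $n$ with $4m\le R_n<4\bb m$.

\emph{Forward iterates.} By Proposition~\ref{chart}, the direction $E=\ker d_{v_0}y_{R_n}$ makes an angle $O_n$ with $E^*$. We have
$$
\|DF^{R_n}|_E\|=\Jac_{v_0}F^{R_n}/\|d_{v_0}y_{R_n}\|\le\lambda_\mu^{R_n}e^{o(m)}.
$$
Going back $R_n-m$ steps with \eqref{eq.sub} gives $\|DF^m|_E\|\le\lambda_\mu^me^{o(m)}$. Replacing $E$ by $E^*$ adds $O_ne^{o(m)}$, which is less than $\lambda_\mu^m$.

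\emph{Backward iterates.} Let $e$ be the horizontal unit vector at $p=v_{-R_n}\in\cB^n$. By \eqref{eq.semi}, $h_n(\psi(p))=O_n$. So $\psi(p)=c_n+O_n$ by \eqref{eq.fold}. By \eqref{eq.semi} and \eqref{eq.apriori}, the vector $DF^{R_n}(e)$ has length at least $1$, and its direction $E'$ makes an angle $O_n$ with $E^*$. Hence
$$
\|DF^{-m}|_{E'}\|\le\|DF^{R_n-m}(e)\|\le e^{o(m)}.
$$
Replacing $E'$ by $E^*$ adds $O_n\lambda_\mu^{-m}e^{o(m)}$, which is less than $1$. This proves \eqref{eq.crit}.
\end{proof}

\appendix

\section{Estimates along Regular Orbits}\label{app}

Let $p$ be $(R,L)$-regular. Choose orthonormal frames at $p_0,\dots,p_R$ whose second vectors span $DF^m(\ker d_py_R)$. In particular, the second vector at $p_R$ is horizontal. With a suitable choice of signs,
$$
DF(p_m)=\begin{bmatrix}\alpha_m&0\\ \gamma_m&\beta_m\end{bmatrix},\qquad\alpha_m,\beta_m>0 .
$$
The numbers $\alpha_m^{\pm1}$, $\beta_m^{\pm1}$ and $\gamma_m$ are bounded in terms of $F$. Condition \eqref{eq.reg} says that
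\begin{equation}\label{eq.prod}
\prod_{l<m}\beta_l\quad\text{and}\quad\prod_{l<m}\frac{\beta_l}{\alpha_l}\quad\text{lie in }\big[L^{-1}\lambda^{(1+\epsilon)m},\,L\lambda^{(1-\epsilon)m}\big].
\end{equation}

\begin{lem}\label{persist}
There is $\delta_0>0$, independent of $R$ and $p$, with the following property. If
$$
\Delta:=\sum_{m\le R}\lambda^{-2\epsilon m}|p'_m-p_m|\le\delta_0,
$$
then $p'$ is $(R,2L)$-regular, and the angle between $\ker d_py_R$ and $\ker d_{p'}y_R$ is less than $1/2L$.
\end{lem}

\begin{proof}
Put $d_m=|p_m'-p_m|$. Let $(\theta_m,1)$ span $E_m':=DF^m(\ker d_{p'}y_R)$ in the frame at $p_m$. Then $\theta_R=0$. As long as $\theta_{m+1}$ is small,
$$
DF(p_m')^{-1}(\theta_{m+1},1)=\Big(\frac{\theta_{m+1}}{\alpha_m}+O(d_m),\ \frac1{\beta_m}+O(|\theta_{m+1}|+d_m)\Big).
$$
Hence
$$
|\theta_m|\le\frac{\beta_m}{\alpha_m}e^{C(|\theta_{m+1}|+d_m)}|\theta_{m+1}|+Cd_m .
$$
Suppose that $\sum_{j>m}|\theta_j|\le\sqrt{\delta_0}$. Iterating the last inequality and using \eqref{eq.prod}, we get for $i\ge m$
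$$
|\theta_i|\le CL^2\sum_{j\ge i}\lambda^{(1-\epsilon)j-(1+\epsilon)i}d_j .
$$
Summing over $i$ gives $\sum_{i\ge m}|\theta_i|\le C'\Delta\le\sqrt{\delta_0}$, if $\delta_0$ is small. By backward induction on $m$, we conclude that $\sum_i|\theta_i|\le C'\Delta$.

Finally, $\|DF|_{E_m'}\|/\beta_m$ and $\Jac F(p_m')/\Jac F(p_m)$ are both $\exp O(|\theta_m|+|\theta_{m+1}|+d_m)$. So the quantities in \eqref{eq.reg} change by a factor $e^{O(\Delta)}$.
\end{proof}

\begin{lem}\label{tame}
Let $p$ be $(R_n,2L)$-regular. For $m,j\geq0$ with $m+j\le R_n$, the derivatives of $F^j$ at $p_m$ of order at most $r+4$ are tame. Moreover, $\|d_py_{R_n}\|\ge1/M_n$, and $\Jac F^{R_n}$ is $O_n$ at $p$ together with its derivatives of order at most $r+3$. The exponents in these bounds are at most $C(r)\epsilon$.
\end{lem}

\begin{proof}
By \eqref{eq.prod}, every product of consecutive $\alpha_l$ lies in $[1/M_n,M_n]$, and every product of consecutive $\beta_l$ is at most $M_n$. The off-diagonal entry of $DF^j(p_m)$ is a sum of $j$ terms, each a product of two such products and one $\gamma_l$. So $DF^j(p_m)$ is tame. Also $\|d_py_{R_n}\|=\prod\alpha_l\ge1/M_n$ and $\Jac_pF^{R_n}=\prod\alpha_l\beta_l=O_n$.

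For $k\ge2$, the chain rule gives
$$
D^kF^{j+1}(p_m)=DF(p_{m+j})\,D^kF^j(p_m)+W_j ,
$$
where $W_j$ is a polynomial, with bounded coefficients, in derivatives of $F^j$ of order less than $k$. Thus $D^kF^j(p_m)=\sum_{i<j}DF^{j-1-i}(p_{m+i+1})W_i$, which is tame by induction on $k$.

It follows that $\log\Jac F^{R_n}=\sum_{j<R_n}\log\Jac F\circ F^j$ has tame derivatives of orders $1,\dots,r+3$. This gives the estimate on the derivatives of the Jacobian.
\end{proof}

\begin{thebibliography}{CMdMT}

\bibitem[AMdM]{AMdM} A. Avila, M. Martens, W. de Melo, \emph{On the dynamics of the renormalization operator}, in: Global Analysis of Dynamical Systems, IOP, Bristol, 2001.

\bibitem[CMdMT]{CMdMT} V. V. M. S. Chandramouli, M. Martens, W. de Melo, C. Tresser, \emph{Chaotic period doubling}, Ergodic Theory Dynam. Systems 29 (2009).

\bibitem[CLPY2]{CLPY2} S. Crovisier, M. Lyubich, E. Pujals, J. Yang, \emph{Quantitative estimates on invariant manifolds for surface diffeomorphisms}, arXiv:2411.13286.

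\bibitem[CLPY3]{CLPY3} S. Crovisier, M. Lyubich, E. Pujals, J. Yang, \emph{A priori bounds for H\'enon-like renormalization}, arXiv:2411.13624.

\bibitem[CP]{CP} S. Crovisier, E. Pujals, \emph{Strongly dissipative surface diffeomorphisms}, Comment. Math. Helv. 93 (2018).

\bibitem[dCLM]{dCLM} A. de Carvalho, M. Lyubich, M. Martens, \emph{Renormalization in the H\'enon family, I: Universality but non-rigidity}, J. Stat. Phys. 121 (2005).

\bibitem[dFdMP]{dFdMP} E. de Faria, W. de Melo, A. Pinto, \emph{Global hyperbolicity of renormalization for $C^r$ unimodal mappings}, Ann. of Math. 164 (2006).

\bibitem[dMP]{dMP} W. de Melo, A. Pinto, \emph{Rigidity of $C^2$ infinitely renormalizable unimodal maps}, Comm. Math. Phys. 208 (1999); arXiv:math/9905171.

\bibitem[dMvS]{dMvS} W. de Melo, S. van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.

\bibitem[Ha]{Ha} P. Hazard, \emph{H\'enon-like maps with arbitrary stationary combinatorics}, Ergodic Theory Dynam. Systems 31 (2011).

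\bibitem[L]{L} M. Lyubich, \emph{Feigenbaum--Coullet--Tresser universality and Milnor's hairiness conjecture}, Ann. of Math. 149 (1999).

\bibitem[Ma]{Ma} M. Martens, \emph{The periodic points of renormalization}, Ann. of Math. 147 (1998).

\bibitem[Mc]{Mc} C. McMullen, \emph{Renormalization and 3-Manifolds which Fiber over the Circle}, Princeton Univ. Press, 1996.

\bibitem[Su]{Su} D. Sullivan, \emph{Bounds, quadratic differentials, and renormalization conjectures}, AMS Centennial Publications II, 1992.

\bibitem[Y]{Y} J. Yang, \emph{On regular H\'enon-like renormalization}, arXiv:2411.08317.

\end{thebibliography}

\end{document}
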